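\documentclass[fleqn,reqno,11pt,a4paper]{amsart}
\usepackage[margin=32mm]{geometry}
\usepackage{amsmath,amssymb,amsthm}

\numberwithin{equation}{section}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{definition}[theorem]{Definition}
\theoremstyle{definition}
\newtheorem{remark}[theorem]{Remark}

\newcommand{\R}{\mathbb{R}}
\newcommand{\C}{\mathbb{C}}
\newcommand{\Q}{\mathbb{Q}}
\newcommand{\Sph}{\partial\mathbb{C}\mathbb{B}^N}
\newcommand{\Lrm}{\mathrm{L}}
\newcommand{\Crm}{\mathrm{C}}
\newcommand{\Mcal}{\mathcal{M}}
\newcommand{\Mbf}{\mathbf{M}}
\newcommand{\Fbf}{\mathbf{F}}
\newcommand{\Leb}{\mathcal{L}^d_\Omega}
\newcommand{\ONE}{\mathbf{1}}
\newcommand{\dd}{\,\mathrm{d}}
\newcommand{\cl}[1]{\overline{#1}}
\newcommand{\abs}[1]{\lvert#1\rvert}
\newcommand{\norm}[1]{\lVert#1\rVert}
\newcommand{\dpr}[1]{\langle#1\rangle}
\newcommand{\ddpr}[1]{\langle\!\langle#1\rangle\!\rangle}
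\newcommand{\toweak}{\rightharpoonup}
\newcommand{\toweakstar}{\overset{*}{\rightharpoonup}}
\DeclareMathOperator{\dist}{dist}
\DeclareMathOperator{\supp}{supp}

\begin{document}

\title[Existence of microlocal compactness forms]{Existence of microlocal compactness forms\\ via a local H\"older estimate}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We give a short proof of Rindler's theorem that every bounded sequence in $\mathrm{L}^p$, $1<p<\infty$, has a subsequence generating a microlocal compactness form (MCF). The defining limit is written as an integral against one vector measure, which depends anti-linearly on the Fourier multiplier. A localized H\"older inequality controls this measure, and the Radon--Nikod\'ym theorem then produces the oscillation part and the concentration part of the MCF, the latter directly in canonical form. The same inequality shows that the parametrized forms are continuous in the multiplier at every point. Apart from textbook analysis, only Mihlin's multiplier theorem is used.

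\medskip
\noindent\textsc{MSC (2020):} 28B05 (primary); 35A27, 42B15, 49J45.

\noindent\textsc{Keywords:} Microlocal compactness form, oscillation, concentration, Young measure, H-distribution, pseudolocality.
\end{abstract}

\maketitle

\section{Introduction}

On a bounded domain, a weakly convergent sequence in $\Lrm^p$ that does not converge strongly must oscillate or concentrate. To pass to the limit in a nonlinear problem, one often needs to know where this happens, which values the sequence takes there, and in which directions it varies.

The values are recorded by Young measures~\cite{Young} and, if there are concentrations, by their generalizations due to DiPerna and Majda~\cite{DM} and to Alibert and Bouchitt\'e~\cite{AB}. The directions are recorded in $\Lrm^2$ by the H-measures of Tartar~\cite{Tartar} and G\'erard~\cite{Gerard}, and for other exponents by the H-distributions of Antoni\'c and Mitrovi\'c~\cite{AM}. Rindler~\cite{Rindler} combined both kinds of information in the \textbf{microlocal compactness form} (MCF). His theory rests on an existence theorem, Theorem~3.3 of~\cite{Rindler}. It states that along a subsequence of any bounded sequence $(u_j)\subset\Lrm^p(\Omega;\C^N)$,
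\begin{equation}\label{eq:intro}
\begin{aligned}
&\lim_{R\to\infty}\lim_{j\to\infty}\int_\Omega h(x,u_j)\cdot\cl{T_{(1-\eta_R)\Psi}[u_j]}\dd x\\
&\qquad=\int_\Omega\dpr{h(x,\cdot)\otimes\cl\Psi,\omega_x}\dd x+\int_{\cl\Omega}\dpr{h^\infty(x,\cdot)\otimes\cl\Psi,\omega_x^\infty}\dd\lambda_\omega(x).
\end{aligned}
\end{equation}
Here $h$ has growth of order $p-1$, $\Psi$ is a $0$-homogeneous Fourier multiplier, $1-\eta_R$ removes the frequencies below $R$, and $\omega_x,\omega_x^\infty$ are continuous sesquilinear forms.

The only proof we know of is the original one. For fixed $\Psi$, it encodes the pair $(u_j,T_{(1-\eta_R)\Psi}[u_j])$ in a positive measure on the product of $\cl\Omega$ with two closed balls. It takes limits in $j$ and in $R$, disintegrates twice, and averages out the last variable. An unwanted singular term is eliminated by equiintegrability and the Dunford--Pettis criterion. The construction is then run a second time with another weight, and the two outcomes are compared to identify $\lambda_\omega$. At the end, the dependence on $\Psi$ has to be restored.

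The purpose of this note is to prove the whole theorem more directly. The proof has the following features:
\begin{itemize}
\item Let $u$ be the weak limit of $(u_j)$. We use $\cl{T_\Psi[u_j-u]}$ as the \emph{density} of a vector measure, not as an additional variable. The limit measure $\mu^\Psi$ is then anti-linear in $\Psi$ from the start, and it involves neither $\eta$ nor $R$.
\item One application of H\"older's inequality, localized in $x$, gives all the properties of $\mu^\Psi$ that are needed. There is no singular term to remove and no second construction.
\item The forms $\omega_x,\omega_x^\infty$ are Radon--Nikod\'ym densities. We use no disintegration theorem, equiintegrability, Young measure theory, or commutator theorem.
\item The exceptional sets do not depend on $\Psi$, and the forms are continuous in $\Psi$ at each point. The argument in~\cite{Rindler} appears to be incomplete on this point; see Remark~\ref{rem:exponent}.
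\end{itemize}

Several ingredients have earlier sources. Lifting a sequence to a measure on a compactified target is the method of~\cite{DM,AB}. The identity that removes the limit in $R$ is Lemma~3.14 of~\cite{Rindler}, where it is recorded after the existence theorem. Our Lemma~\ref{lem:pseudolocal} is an elementary special case of the commutation lemmas of~\cite{Tartar,AM}, proved by the Plancherel argument familiar from H\"ormander's multiplier theorem~\cite{Hormander}. Lemma~\ref{lem:density} follows the classical way of representing an operator on $\Lrm^1$ by a kernel~\cite{DP}. Closest in spirit is the work of Lazar and Mitrovi\'c~\cite{LM} and of Mi\v{s}ur and Mitrovi\'c~\cite{MM}. They extend H-distributions to Bochner spaces through bounds in $x$ that are uniform in the symbol, under integrability assumptions that exclude concentrations. For bounded scalar sequences, Panov~\cite{Panov} obtained $x$-parametrized H-measures that also depend on the values. We prove everything we need from these ideas.

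Section~\ref{sc:setup} fixes the notation and proves three short lemmas. Section~\ref{sc:MCF} states and proves the theorem.

\section{Setup and preliminaries}\label{sc:setup}

\subsection{General notation}

Throughout, $\Omega\subset\R^d$ is open and bounded, $1<p<\infty$, and $p'=p/(p-1)$. Functions on $\Omega$ and measures on $\cl\Omega$ are extended by zero to $\R^d$, and $\Leb$ is Lebesgue measure restricted to $\Omega$. For $a,b\in\C^N$ we put $a\cdot b=\sum_k a^kb^k$, without conjugation. The unit sphere of $\C^N$ is $\Sph$. We write $\Mbf(S;\C^N)$ and $\Mbf^+(S)$ for the finite vector-valued and the finite positive Borel measures on $S$. Sesquilinear forms are anti-linear in their second argument.

\subsection{Test functions}

The \textbf{sphere compactification} $\sigma\C^N$ is the disjoint union of $\C^N$ and the points $\infty e$, $e\in\Sph$. It is identified with the closed unit ball through $z\mapsto z/(1+\abs z)$ and $\infty e\mapsto e$. Thus
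\[
X:=\cl\Omega\times\sigma\C^N
\]
is compact and metrizable. The space $\Fbf^p(\Omega;\C^N)$ consists of the functions $f(x,z,q)=h(x,z)\cdot q$ for which
\[
Eh(x,z):=(1+\abs z)^{1-p}\,h(x,z),\qquad (x,z)\in\cl\Omega\times\C^N,
\]
extends to an element of $\Crm(X;\C^N)$. Its norm is $\norm f_{\Fbf^p}:=\norm{Eh}_\infty$. The \textbf{recession function} of $h$ is $h^\infty(x,e):=Eh(x,\infty e)$, $e\in\Sph$.

We also let $\Crm_{p-1}(\C^N;\C^N)$ be the space of continuous functions $g$ with finite norm $\sup_z(1+\abs z)^{1-p}\abs{g(z)}$.

\subsection{Multipliers}

Put $n:=\lfloor d/2\rfloor+1$. Let $\Mcal$ be the space of positively $0$-homogeneous $\Psi\in\Crm^n(\R^d\setminus\{0\};\C^{N\times N})$, with
\[
\norm\Psi_\Mcal:=\max_{\abs\alpha\le n}\,\sup_{\abs\xi=1}\abs{\partial^\alpha\Psi(\xi)}.
\]
It is separable, being isometric to a subspace of a finite product of spaces of continuous functions on the sphere. We use $\hat w(\xi)=\int w(x)\mathrm{e}^{-2\pi\mathrm{i}x\cdot\xi}\dd x$ and $T_\Psi[w]:=(\Psi\hat w)^\vee$. Mihlin's theorem (Theorem~5.2.7 in~\cite{Grafakos}) gives
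\begin{equation}\label{eq:mihlin}
\norm{T_\Psi[w]}_p\le c_p\norm\Psi_\Mcal\norm w_p,\qquad c_p:=C_{d,N}\max\{p,(p-1)^{-1}\},
\end{equation}
for all $\Psi\in\Mcal$ and $w\in\Lrm^p(\R^d;\C^N)$.

A \textbf{cut-off} is a function $\eta\in\Crm_c^\infty(\R^d)$ with $\ONE_{B(0,1)}\le\eta\le\ONE_{B(0,2)}$. With $\eta_R:=\eta(\cdot/R)$,
\begin{equation}\label{eq:highpass}
T_{(1-\eta_R)\Psi}[w]=T_\Psi[w-\check\eta_R*w].
\end{equation}
The kernel $\check\eta_R=R^d\check\eta(R\,\cdot)$ is integrable and has integral $1$. Hence $\check\eta_R*w\to w$ in $\Lrm^p(\R^d;\C^N)$ as $R\to\infty$.

\begin{lemma}[Convolution]\label{lem:conv}
If $w_j\toweak0$ in $\Lrm^p(\Omega;\C^N)$ and $k\in\Lrm^1(\R^d)$ is scalar- or matrix-valued, then $k*w_j\to0$ in $\Lrm^p(\R^d;\C^N)$.
\end{lemma}

\begin{proof}
By Young's inequality and density, we may take $k$ continuous with compact support. The functions $k*w_j$ are then uniformly bounded and supported in the compact set $\cl\Omega+\supp k$. They tend to zero pointwise, so dominated convergence applies.
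\end{proof}

\begin{lemma}[Pseudolocality]\label{lem:pseudolocal}
Let $\Psi\in\Mcal$, let $U\subset\R^d$ be open, and let $\delta>0$. If $w_j\toweak0$ in $\Lrm^p(\Omega;\C^N)$ and every $w_j$ vanishes on $\{\dist(\cdot,U)<\delta\}$, then $T_\Psi[w_j]\to0$ in $\Lrm^p(U;\C^N)$.
\end{lemma}

\begin{proof}
Fix a cut-off $\eta$ and put $s:=(1-\eta)\Psi\in\Crm^n(\R^d;\C^{N\times N})$. Each $\partial_i^ns$ decays like $\abs\xi^{-n}$, and so lies in $\Lrm^2$ because $2n>d$. By Plancherel's theorem, $x_i^n\check s\in\Lrm^2$ for $i=1,\dots,d$. Away from the origin, the distribution $\check s$ is therefore a function with $\abs x^n\check s\in\Lrm^2$. Using $2n>d$ again, the Cauchy--Schwarz inequality shows that $k:=\ONE_{\{\abs x>\delta/2\}}\check s$ is integrable.

If $w\in\Crm_c^\infty$ is supported at distance greater than $\delta/2$ from $U$, then $T_s[w]=k*w$ on $U$. By mollification the same holds for $w_j$. Thus, by~\eqref{eq:highpass},
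\[
T_\Psi[w_j]=k*w_j+T_\Psi[\check\eta*w_j]\qquad\text{a.e.\ in }U.
\]
Both terms tend to zero by Lemma~\ref{lem:conv} and~\eqref{eq:mihlin}.
\end{proof}

\subsection{Densities}

The last lemma is the Radon--Nikod\'ym theorem with parameters.

\begin{lemma}[Densities]\label{lem:density}
Let $S=\C^N$ or $S=\Sph$, and let $\rho,m\in\Mbf^+(\cl\Omega)$. Suppose that $\Psi\mapsto\mu^\Psi$ is an anti-linear map from $\Mcal$ to $\Mbf(\cl\Omega\times S;\C^N)$ such that, for all $\Psi$ and all Borel sets $D\subset\cl\Omega$,
\[
\abs{\mu^\Psi}(D\times S)\le\norm\Psi_\Mcal\,m(D),\qquad\text{and}\qquad\abs{\mu^\Psi}(D\times S)=0\ \text{ if }\rho(D)=0.
\]
Then there are a $\rho$-integrable $G\colon\cl\Omega\to[0,\infty)$ and, for every $x\in\cl\Omega$, an anti-linear map $\Psi\mapsto\theta_x^\Psi\in\Mbf(S;\C^N)$ with the following properties:
\begin{itemize}
\item[(a)] $\abs{\theta_x^\Psi}(S)\le G(x)\norm\Psi_\Mcal$ for all $x$ and $\Psi$.
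\item[(b)] The function $x\mapsto\int a(x,\cdot)\cdot\dd\theta_x^\Psi$ is $\rho$-measurable whenever $a\colon\cl\Omega\times S\to\C^N$ is $\rho$-measurable in $x$ and each $a(x,\cdot)$ is bounded and continuous.
\item[(c)] If $a$ is bounded and continuous on $\cl\Omega\times S$, then
\[
\int a\cdot\dd\mu^\Psi=\int_{\cl\Omega}\int_S a(x,\cdot)\cdot\dd\theta_x^\Psi\dd\rho(x).
\]
\end{itemize}
\end{lemma}

\begin{proof}
Write $m=G\rho+m^s$ with $m^s\perp\rho$. Removing from $D$ a $\rho$-null set that carries $m^s$, we get $\abs{\mu^\Psi}(D\times S)\le\norm\Psi_\Mcal\int_DG\dd\rho$. So for $g\in\Crm_0(S;\C^N)$, the measure $D\mapsto\int_{D\times S}g(z)\cdot\dd\mu^\Psi$ has a $\rho$-density $x\mapsto b_x(g,\Psi)$, and
\[
\abs{b_x(g,\Psi)}\le G(x)\norm g_\infty\norm\Psi_\Mcal\qquad\text{for $\rho$-a.e.\ }x.
\]
Restrict $g$ and $\Psi$ to countable dense $(\Q+\mathrm{i}\Q)$-subspaces of $\Crm_0(S;\C^N)$ and $\Mcal$. Outside a single null set, $b_x$ then obeys this bound and is sesquilinear over $\Q+\mathrm{i}\Q$. Set $b_x:=0$ on that null set, and extend each $b_x$ by continuity to a sesquilinear form on $\Crm_0(S;\C^N)\times\Mcal$. By dominated convergence, the extension is still a density for every pair $(g,\Psi)$.

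The Riesz representation theorem gives $b_x(g,\Psi)=\int g\cdot\dd\theta_x^\Psi$, with $\theta_x^\Psi$ anti-linear in $\Psi$ and satisfying~(a). By construction, (b) and~(c) hold for finite sums of products $\varphi(x)g(z)$ with $g\in\Crm_0(S;\C^N)$.

For general $a$ and $l\in\mathbb N$, choose finitely many $\zeta_{l,i}\in\Crm_c(S;[0,1])$ with supports of diameter less than $1/l$, whose sum is at most $1$ on $S$ and equals $1$ on $S\cap B(0,l)$. Pick $z_{l,i}\in\supp\zeta_{l,i}$. The functions $\sum_i\zeta_{l,i}(z)\,a(x,z_{l,i})$ are sums of such products. They are bounded by $\norm{a(x,\cdot)}_\infty$ and tend to $a$ pointwise as $l\to\infty$. Dominated convergence now yields (b) and~(c).
\end{proof}

\section{Microlocal compactness forms}\label{sc:MCF}

\subsection{Definition and existence}

We first recall the notion introduced in~\cite{Rindler}. The value of a form $\omega_x$ at $(g,\Psi)$ is written $\dpr{g\otimes\cl\Psi,\omega_x}$. A family $(\omega_x)_x$ is \textbf{weakly* measurable} with respect to $\rho$ if $x\mapsto\dpr{g(x,\cdot)\otimes\cl\Psi,\omega_x}$ is $\rho$-measurable whenever $\Psi\in\Mcal$, $g(x,z)$ is $\rho$-measurable in $x$, and each $g(x,\cdot)$ is an admissible first argument.

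\begin{definition}\label{def:MCF}
A \textbf{$p$-microlocal compactness form} on $\Omega$ is a triple $\omega=(\omega_x,\lambda_\omega,\omega_x^\infty)$ such that:
\begin{itemize}
\item[(i)] each $\omega_x$, $x\in\Omega$, is a continuous sesquilinear form on $\Crm_{p-1}(\C^N;\C^N)\times\Mcal$;
\item[(ii)] $\lambda_\omega\in\Mbf^+(\cl\Omega)$;
\item[(iii)] each $\omega_x^\infty$, $x\in\cl\Omega$, is a continuous sesquilinear form on $\Crm(\Sph;\C^N)\times\Mcal$;
\item[(iv)] $(\omega_x)_x$ and $(\omega_x^\infty)_x$ are weakly* measurable with respect to $\Leb$ and $\lambda_\omega$, respectively;
\item[(v)] for every $\Psi\in\Mcal$, the function $x\mapsto\dpr{\abs z^{p-2}z\otimes\cl\Psi,\omega_x}$ is $\Leb$-integrable and the function $x\mapsto\dpr{z\otimes\cl\Psi,\omega_x^\infty}$ is $\lambda_\omega$-integrable.
\end{itemize}
For $f=h\cdot q\in\Fbf^p(\Omega;\C^N)$ and $\Psi\in\Mcal$, the \textbf{duality product} $\ddpr{f\otimes\cl\Psi,\omega}$ is the right-hand side of~\eqref{eq:intro}.
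\end{definition}

\begin{remark}
In~\cite{Rindler} the first factor in~(i) is written $\Crm(\C^N;\C^N)$, with no topology named. Remark~3.5(3) and Step~4 of the proof there give the meaning: $\omega_x$ is a bounded anti-linear map from $\Mcal$ to the vector Radon measures on $\C^N$. We obtain exactly this in~\eqref{eq:forms}. Our measures also integrate every function of growth $p-1$, which (v) and the duality product require, and the notation $\Crm_{p-1}$ records this.

Continuity under locally uniform convergence cannot be meant, because it would force the measures to have compact support. For example, let $d=N=1$ and $u_j(x)=w(jx)$, where $w\in\Lrm^p_{\mathrm{loc}}(\R)$ is $1$-periodic, essentially unbounded, and of mean zero. Then~\eqref{eq:intro} forces $\dpr{g\otimes1,\omega_x}=\int_0^1g(w)\cl w\dd t$ for a.e.\ $x$ and all $g\in\Crm_c(\C)$, and this functional does not have compact support.
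\end{remark}

\begin{theorem}[Rindler]\label{thm:main}
Every bounded sequence in $\Lrm^p(\Omega;\C^N)$ has a subsequence $(u_j)$ for which there is a $p$-microlocal compactness form $\omega$ with
\begin{equation}\label{eq:main}
\ddpr{f\otimes\cl\Psi,\omega}=\lim_{R\to\infty}\lim_{j\to\infty}\int_\Omega h(x,u_j)\cdot\cl{T_{(1-\eta_R)\Psi}[u_j]}\dd x
\end{equation}
for all $f=h\cdot q\in\Fbf^p(\Omega;\C^N)$ and all $\Psi\in\Mcal$. In addition:
\begin{itemize}
\item[(A)] \textbf{Independence.} The same subsequence and the same $\omega$ serve for every cut-off $\eta$ and every sequence of radii $R\to\infty$.
\item[(B)] \textbf{Basic estimate.} With $c_p=C_{d,N}\max\{p,(p-1)^{-1}\}$ as in~\eqref{eq:mihlin},
\[
\abs{\ddpr{f\otimes\cl\Psi,\omega}}\le2c_p\Bigl(\sup_j\norm{1+\abs{u_j}}_{\Lrm^p(\Omega)}^p\Bigr)\norm f_{\Fbf^p}\norm\Psi_\Mcal.
\]
\item[(C)] \textbf{Canonical form.} One can take for $\lambda_\omega$ the weak* limit of $\abs{u_j}^p\Leb$ in $\Mbf^+(\cl\Omega)$.
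\end{itemize}
\end{theorem}

\begin{proof}
\textit{Step 1: The measure $\mu^\Psi$.}
Pass to a subsequence with $u_j\toweak u$ in $\Lrm^p(\Omega;\C^N)$ and $\abs{u_j}^p\Leb\toweakstar\lambda$ in $\Mbf^+(\cl\Omega)$, and put $v_j:=u_j-u$. For $w\in\Lrm^p(\R^d;\C^N)$, define $\mu_j[w]\in\Mbf(X;\C^N)$ as the push-forward of $(1+\abs{u_j})^{p-1}\,\cl w\,\Leb$ under $x\mapsto(x,u_j(x))$. Then
\begin{equation}\label{eq:lift}
\int_XEh\cdot\dd\mu_j[w]=\int_\Omega h(x,u_j)\cdot\cl w\dd x.
\end{equation}
For Borel sets $U\subset\R^d$ and $W\subset\sigma\C^N$, H\"older's inequality gives
\begin{equation}\label{eq:holder}
\abs{\mu_j[w]}(U\times W)\le\biggl(\int_{U\cap\{u_j\in W\}}(1+\abs{u_j})^p\dd\Leb\biggr)^{1/p'}\norm w_{\Lrm^p(U)}.
\end{equation}
By~\eqref{eq:holder} and~\eqref{eq:mihlin}, the anti-linear maps $w\mapsto\mu_j[w]$ and $\Psi\mapsto\mu_j[T_\Psi[v_j]]$ are bounded uniformly in $j$. The spaces $\Lrm^p$, $\Mcal$ and $\Crm(X;\C^N)$ are separable. A diagonal argument therefore gives a further subsequence along which $\mu_j[w]$ converges weakly* for every $w$, and
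\[
\mu_j[T_\Psi[v_j]]\toweakstar\mu^\Psi\qquad\text{for every }\Psi\in\Mcal.
\]
The map $\Psi\mapsto\mu^\Psi$ is anti-linear. Let $A:=\sup_j\norm{1+\abs{u_j}}_{\Lrm^p(\Omega)}$. Since $\norm{v_j}_p\le2A$,
\begin{equation}\label{eq:global}
\abs{\mu^\Psi}(X)\le2c_pA^p\norm\Psi_\Mcal.
\end{equation}

\smallskip
\textit{Step 2: The double limit.}
For any cut-off $\eta$, formula~\eqref{eq:highpass} gives
\[
T_{(1-\eta_R)\Psi}[u_j]=T_\Psi[v_j]-T_\Psi[\check\eta_R*v_j]+w_R,\qquad w_R:=T_\Psi[u-\check\eta_R*u].
\]
The middle term tends to zero in $\Lrm^p$ as $j\to\infty$, by Lemma~\ref{lem:conv}. So by~\eqref{eq:lift} and Step~1, the inner limit in~\eqref{eq:main} exists and equals
\[
\int_XEh\cdot\dd\mu^\Psi+\lim_{j\to\infty}\int_XEh\cdot\dd\mu_j[w_R].
\]
The last term has modulus at most $A^{p-1}\norm f_{\Fbf^p}\norm{w_R}_p$, which tends to zero as $R\to\infty$. Hence
\begin{equation}\label{eq:double}
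\lim_{R\to\infty}\lim_{j\to\infty}\int_\Omega h(x,u_j)\cdot\cl{T_{(1-\eta_R)\Psi}[u_j]}\dd x=\int_XEh\cdot\dd\mu^\Psi.
\end{equation}

\smallskip
\textit{Step 3: The local estimate.}
Let $F\subset\cl\Omega$ be compact and put $U_\delta:=\{\dist(\cdot,F)<\delta\}$. The definition of $\lambda$ and the weak lower semicontinuity of the norm give
\[
\norm u_{\Lrm^p(U_\delta)}\le\limsup_{j\to\infty}\norm{u_j}_{\Lrm^p(U_\delta)}\le\lambda(\cl{U_\delta})^{1/p}.
\]
Split $v_j$ into its parts inside and outside $U_{2\delta}$. Applying~\eqref{eq:mihlin} to the first part and Lemma~\ref{lem:pseudolocal} to the second, we get
\[
\limsup_{j\to\infty}\norm{T_\Psi[v_j]}_{\Lrm^p(U_\delta)}\le2c_p\norm\Psi_\Mcal\,\lambda(\cl{U_{2\delta}})^{1/p}.
\]
Now use~\eqref{eq:holder} with $w=T_\Psi[v_j]$, $U=U_\delta$, and either $W=\sigma\C^N$ or $W=B(0,L)$. In the first case we bound the integrand by $2^p(1+\abs{u_j}^p)$, and in the second by $(1+L)^p$. The total variation on an open set is weakly* lower semicontinuous, so we may let $j\to\infty$, and then $\delta\downarrow0$. With $m:=\Leb+\lambda$, this gives
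\begin{align}
\abs{\mu^\Psi}(F\times\sigma\C^N)&\le2^pc_p\norm\Psi_\Mcal\,m(F)^{1/p'}\lambda(F)^{1/p},\label{eq:local1}\\
\abs{\mu^\Psi}(F\times B(0,L))&\le2(1+L)^{p-1}c_p\norm\Psi_\Mcal\,\Leb(F)^{1/p'}\lambda(F)^{1/p}.\label{eq:local2}
\end{align}
By inner regularity, both estimates hold for all Borel sets $F\subset\cl\Omega$.

\smallskip
\textit{Step 4: The forms.}
By~\eqref{eq:local1}, $\abs{\mu^\Psi}(F\times\sigma\C^N)$ is at most $2^pc_p\norm\Psi_\Mcal\,m(F)$, and it vanishes if $\lambda(F)=0$. By~\eqref{eq:local2} with $L\to\infty$, $\abs{\mu^\Psi}(F\times\C^N)$ vanishes if $\Leb(F)=0$. So Lemma~\ref{lem:density}, with dominating measure $2^pc_pm$, applies to both pieces of $\mu^\Psi$:
\begin{itemize}
\item to its restriction to $\cl\Omega\times\C^N$, with $\rho=\Leb$, giving measures $\theta_x^\Psi$;
\item to its restriction to $\cl\Omega\times\infty\Sph\cong\cl\Omega\times\Sph$, with $\rho=\lambda$, giving measures $\tau_x^\Psi$.
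\end{itemize}
Define $\lambda_\omega:=\lambda$ and
\begin{equation}\label{eq:forms}
\dpr{g\otimes\cl\Psi,\omega_x}:=\int_{\C^N}\frac{g(z)}{(1+\abs z)^{p-1}}\cdot\dd\theta_x^\Psi(z),\qquad
\dpr{g\otimes\cl\Psi,\omega_x^\infty}:=\int_{\Sph}g\cdot\dd\tau_x^\Psi.
\end{equation}
Parts (a) and~(b) of Lemma~\ref{lem:density} give properties (i), (iii), (iv) and~(v) of Definition~\ref{def:MCF}. Properties (ii) and~(C) hold by the choice of $\lambda_\omega$. Part~(c), applied to $Eh$ on each piece, gives
\[
\int_XEh\cdot\dd\mu^\Psi=\ddpr{f\otimes\cl\Psi,\omega}.
\]
Thus~\eqref{eq:double} is~\eqref{eq:main}, and~\eqref{eq:global} implies~(B). Finally, (A) holds because the subsequence and $\omega$ were defined without reference to $\eta$ or $R$.
\end{proof}

We end by explaining why Lemma~\ref{lem:pseudolocal} is part of the proof.

\begin{remark}\label{rem:exponent}
The exponents in~\eqref{eq:local1} add up to $1$. This is what bounds the densities uniformly in $\Psi$, and the factor $\lambda(F)^{1/p}$ comes from pseudolocality. Step~2 of the proof in~\cite{Rindler} uses only the global multiplier bound. It arrives at an estimate of the form $C\norm\Psi_\Mcal\,m(F)^{1/p'}$, which Step~4 there invokes for the boundedness of $\omega_x$. Such an estimate gives a density for each fixed $\Psi$, but by itself it does not give pointwise continuity in $\Psi$.

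To see this, take $d=2$ and $N=1$, so that $\Mcal\cong\Crm^2(\R/2\pi\mathbb Z)$, and let $H$ be the conjugate function operator on the circle. By M.~Riesz's theorem, the measures $\cl{H\Psi''}\dd t$ satisfy an estimate of this form with $m$ equal to Lebesgue measure. The countably many functions
\[
\Psi_{l,r}(t):=\sum_{k=1}^lk^{-3}\sin k(t-r),\qquad l\in\mathbb N,\ r\in\Q,
\]
are bounded in $\Crm^2$. However, $\abs{H\Psi_{l,r}''(t)}=\abs{\sum_{k\le l}k^{-1}\cos k(t-r)}$ is unbounded in $(l,r)$ at every $t$. So these densities cannot be represented by functionals on $\Mcal$ that are bounded for almost every $t$. Estimate~\eqref{eq:local1} rules out this behavior for MCFs.
\end{remark}

\end{document}
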